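\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\NS}{\mathrm{NS}_{\omega_1}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\BMM}{\mathsf{BMM}}
\newcommand{\BMMpp}{\mathsf{BMM}^{++}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\vi}{\vec{\imath}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Ult}{Ult}

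\title{Bounded Martin's Maximum and a Lightface Definition of the Nonstationary Ideal on $\omega_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoffelner, Larson, Schindler and Wu proved that if $\BMM$ holds and there is a Woodin cardinal, then $\NS$ is not $\Delta_1$-definable over $H(\omega_2)$ from any parameter. We show that the Woodin cardinal is needed. If $M_1^\#$ exists, then there is a model with a Woodin cardinal $\delta$ in which $V_\delta$ satisfies $\BMMpp$ and ``$\NS$ is $\Delta_1(\omega_1)$-definable''. We also observe that $\BMM$ and a Woodin cardinal make every $\Sigma_1$-definable family of stationary sets nowhere dense.
\end{abstract}

\section{Introduction}

The nonstationary ideal $\NS$ is $\Sigma_1$-definable over $H(\omega_2)$ from the parameter $\omega_1$. This paper asks whether Bounded Martin's Maximum, $\BMM$, prevents stationarity from being $\Sigma_1$-definable as well. Hoffelner, Larson, Schindler and Wu \cite{HLSW} showed that it does, for arbitrary parameters, provided that there is a Woodin cardinal. They drew the same conclusion from Woodin's axiom $(*)$, and they report that Schindler and Sun obtain it from $\mathsf{MM}$. Earlier, L\"ucke, Schindler and Schlicht \cite{LSS} had excluded the parameter $\omega_1$ under $\BMM$ together with the precipitousness of $\NS$. In the other direction, $\NS$ can be $\Delta_1(\omega_1)$-definable under $\mathsf{BPFA}$ \cite{HLSW}, and $\Delta_1$-definable from a subset of $\omega_1$ under $\mathsf{PFA}$ \cite{HLSW2}. See \cite{Lu} for a survey.

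None of these results says what $\BMM$ does on its own. Our main theorem settles this.

\begin{theorem}\label{main}
Assume that $M_1^\#$ exists and is iterable, and let $\delta$ be the Woodin cardinal of $M_1$. There is a forcing $\PP\in M_1|\delta$ such that, for $G\subseteq\PP$ generic over $M_1$,
\[ V_\delta^{M_1[G]}\models \ZFC+\BMMpp+\text{``$\NS$ is $\Delta_1(\omega_1)$-definable over $H(\omega_2)$''}. \]
\end{theorem}

So the Woodin cardinal cannot be dropped from the theorem of \cite{HLSW}, even if $\BMM$ is strengthened to $\BMMpp$ and $\omega_1$ is the only parameter allowed. Moreover, $\delta$ is still Woodin in $M_1[G]$. Hence the Woodin cardinal cannot be replaced by any statement that provably holds in $V_\delta$ for Woodin $\delta$, such as the existence of a proper class of strong cardinals. Theorem \ref{main} also raises the forcing axiom in the lightface consistency result of \cite{HLSW} from $\mathsf{BPFA}$ to $\BMMpp$.

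When a Woodin cardinal is present, the argument of \cite{HLSW} gives more than is stated there.

\begin{theorem}\label{thin}
Assume $\BMM$ and that there is a Woodin cardinal. Let $\mathcal F$ be a family of stationary subsets of $\omega_1$ which is $\Sigma_1$-definable over $H(\omega_2)$ with parameters. Then there are $\aleph_1$ stationary sets such that every member of $\mathcal F$ includes one of them modulo $\NS$. In particular, $\mathcal F$ is nowhere dense in $P(\omega_1)/\NS$.
\end{theorem}

For Theorem \ref{main} we code stationary sets into the cofinalities of $\omega$ consecutive successor cardinals of a mouse, using a Namba forcing like that of Kennedy, Magidor and V\"a\"an\"anen \cite{KMV}. The main point is that no mouse, in any generic extension, can display a code which is not already displayed by the ground model. This rests on the known fact that the regular cardinals between two consecutive projecta of a sound mouse have the same cofinality, which Adolf, Cox and Welch \cite{ACW} and Adolf \cite{Ad} use in a similar way to study mutual stationarity. We place all coding locations below the final $\omega_2$, so that no further forcing can create a code. As in the $\mathsf{BPFA}$ model of \cite{HLSW}, we iterate only forcings that write no wrong codes.

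Woodin's constructions of models of $\BMM$ \cite{Wo} use Woodin cardinals, which our ground model lacks. We therefore also prove an iteration theorem. It combines Magidor's product of Prikry-type forcings \cite{Ma} with revised countable support, and it uses a collapse and an elementary embedding to obtain semiproperness, in the spirit of \cite{FMS}.

Section 2 contains the short proof of Theorem \ref{thin}, and Section 3 proves Theorem \ref{main}. We write \emph{ssp} for ``preserves $\omega_1$ and the stationary subsets of $\omega_1$''. $\BMMpp$ says that $(H(\omega_2),\in,\NS)$ is a $\Sigma_1$-elementary substructure of its counterpart in every ssp extension, and $\BMM$ says this without the predicate $\NS$. The reader should know semiproper forcing and the basic theory of mice \cite{MS,St,SZ}.

\section{An Impossibility Result}

\begin{proof}[Proof of Theorem \ref{thin}]
Let the $\Sigma_1$-formula $\varphi(\cdot,A)$ define $\mathcal F$, where $A\subseteq\omega_1$. As in the proof of \cite[Theorem 2.1]{HLSW}, the stationary tower yields an ssp extension $V[g]$ and an elementary $j:V\to M$ with critical point $\omega_2$, such that $M$ and $V[g]$ have the same subsets of $\omega_1$, and $H(\omega_2)^V$ is an element of $M$ of size $\aleph_1$ there.

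Suppose that the first conclusion fails. In $M$, apply its failure to the stationary sets of $V$. We get $D$ such that $\varphi(D,A)$ holds and $T\setminus D$ is stationary for every stationary $T\in V$. Shooting a club through $\omega_1\setminus D$ gives an ssp extension of $V$ in which a nonstationary set satisfies $\varphi(\cdot,A)$. By $\BMM$ there is such a set in $V$, a contradiction.

By Taylor's theorem \cite{Ta}, $\mathsf{MA}_{\omega_1}$ implies that no restriction of $\NS$ is $\omega_1$-dense. So every stationary set has a stationary subset which, modulo $\NS$, includes none of the $\aleph_1$ sets and hence no member of $\mathcal F$.
\end{proof}

\section{The Possibility Result}

We prove the following statement, and derive Theorem \ref{main} from it at the end. \emph{Iterable} means iterable for normal trees of any set length.

\begin{theorem}\label{general}
Suppose that $V=K$ is a $1$-small premouse with no Woodin cardinal, that there is an inaccessible limit of strong cardinals, and that every proper initial segment of $K$ is iterable in every set generic extension. Then some set generic extension satisfies $\BMMpp$ and ``$\NS$ is $\Delta_1(\omega_1)$-definable''.
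\end{theorem}

\subsection{Iterating stationary set preserving forcings}

This subsection uses only $\ZFC$.

\subsubsection{Lottery iterations}

A forcing $Q$ is \emph{semiproper for} a countable set $Z$ if every $q\in Q\cap Z$ has an extension which forces $\tau\in\check Z$ for all $Q$-names $\tau\in Z$ for elements of $\check\omega_1$. We write
\[ Z(i)=\{f(i): f\in Z\text{ is a function and } i\in\dom f\}. \]
If $Z\prec H(\Theta)$ and $i$ lies in a member of $Z$, then $Z(i)$ is the least elementary submodel of $H(\Theta)$ which includes $Z\cup\{i\}$.

\begin{definition}
Let $U$ be an ultrafilter on $I$. A family $\vec Q=\langle Q_i:i\in I\rangle$ of forcings is \emph{$U$-semiproper} if the following holds for every regular $\Theta\geq\beth_\omega(|\mathrm{trcl}(\{U,\vec Q\})|)$. Whenever $Z\prec H(\Theta)$ is countable and contains $U$ and $\vec Q$, the forcing $Q_i$ is semiproper for $Z(i)$ for $U$-almost all $i$.
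\end{definition}

No single $Q_i$ need be semiproper. We shall choose the indices $i$ generically first, and then iterate the chosen forcings. We use Donder's version of revised countable support (RCS) \cite{Fu}. The limit at $\eta$ of a chain of complete Boolean algebras is the completion of the set of threads which are eventually constant or have a coordinate forcing $\cf(\eta)=\omega$. The quotient of an RCS iteration by a generic for an initial segment is again an RCS iteration \cite{Fu}.

\begin{definition}
A \emph{lottery iteration} of length $\alpha$ consists of the following data, for $\xi<\alpha$.
\begin{enumerate}
\item An inaccessible $\lambda_\xi$ such that the sequence of the data for the stages below $\xi$ lies in $V_{\lambda_\xi}$.
\item A $\lambda_\xi$-complete ultrafilter $U_\xi$ on a set $I_\xi$.
\item A $\PP_\xi$-name for a $U_\xi$-semiproper family $\langle Q_{\xi,i}:i\in I_\xi\rangle$ of ssp forcings, each of which forces $|\BB_\xi|\leq\aleph_1$.
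\end{enumerate}
Here $\PP_\xi=\MM_{[0,\xi)}*\dot\BB_\xi$ is defined for $\xi\leq\alpha$ as follows. A condition in $\MM_{[\beta,\xi)}$ is a pair $(s,\vec A)$. Its \emph{stem} $s$ is a finite partial function on $[\beta,\xi)$ with $s(\zeta)\in I_\zeta$, and $A_\zeta\in U_\zeta$ for the remaining $\zeta\in[\beta,\xi)$. One extends a condition by shrinking the sets $A_\zeta$ and by adding values $s(\zeta)\in A_\zeta$ to the stem. A condition is \emph{pure} if its stem is empty. The generic is a sequence $\vi=\langle i_\zeta\rangle$. In $V[\vi\res\xi]$, we let $\langle\BB_\zeta:\zeta\leq\xi\rangle$ be the RCS iteration of the forcings $Q_{\zeta,i_\zeta}$, with $\BB_0$ trivial. We write $G_\xi$ for the $\BB_\xi$-generic filter and $W_\xi=V[\vi\res\xi][G_\xi]$.
\end{definition}

In an extension by a forcing of size less than $\lambda_\xi$, the ultrafilter $U_\xi$ generates a $\lambda_\xi$-complete ultrafilter, which we also call $U_\xi$. The next lemma is a case of the Prikry property from \cite{Ma}. By part (b), $\BB_\zeta$ is the same in all the models $V[\vi\res\xi]$ with $\xi\geq\zeta$. It follows that in $W_\beta$ the stages from $\beta$ on again form a lottery iteration.

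\begin{lemma}\label{prikry}
The following holds for $\MM=\MM_{[\beta,\alpha)}$, in $V$ and in every extension by a forcing of size less than $\lambda_\beta$.
\begin{enumerate}
\item[(a)] Every name for an element of a given set of size less than $\lambda_\beta$ is decided by a pure condition.
\item[(b)] $\MM$ adds no bounded subset of $\lambda_\beta$.
\item[(c)] If $\alpha$ is inaccessible and $\lambda_\xi<\alpha$ for all $\xi<\alpha$, then $\alpha$ remains inaccessible.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Call a stem \emph{good} if some condition with this stem decides the name. Suppose that $\dom s\subseteq\xi$ and that $s\cup\{(\xi,i)\}$ is good for almost all $i$, as witnessed by $m_i$. On a set $A\in U_\xi$, both $m_i\res\xi$ and the decided value are constant. The parts of the $m_i$ above $\xi$ can be intersected, since $|I_\xi|<\lambda_{\xi+1}$. Placing $A$ at coordinate $\xi$, we see that $s$ is good.

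Suppose now that the empty stem is bad. Let $A_\xi$ be the set of $i$ such that $s\cup\{(\xi,i)\}$ is bad for every bad $s$ with $\dom s\subseteq\xi$. Then $A_\xi\in U_\xi$, and every extension of $(\emptyset,\vec A)$ has a bad stem. This is absurd.

(b) Below a given condition, apply (a) to the coordinates outside its stem, and intersect fewer than $\lambda_\beta$ pure conditions.

(c) The proof of (a), with ``bounds'' in place of ``decides'', shows that every name for an ordinal below $\alpha$ is bounded below $\alpha$ by a pure condition. Given a condition and a name for a function from some $\mu<\alpha$ to $\alpha$, choose $\beta'$ above the stem with $\lambda_{\beta'}>\mu$. After forcing with $\MM_{[\beta,\beta')}$, intersect $\mu$ pure conditions of $\MM_{[\beta',\alpha)}$ to bound the function. So $\alpha$ remains regular, and by (b) it remains a strong limit.
\end{proof}

We need the RCS iteration theorem for one model at a time. The proof is the usual one.

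\begin{lemma}\label{rcs}
Let $\langle\BB_\xi:\xi\leq\alpha\rangle$ be an RCS iteration with $\BB_0$ trivial. Assume for all $\xi<\alpha$ that $\BB_\xi$ preserves $\omega_1$ and that $\BB_{\xi+1}$ forces $|\BB_\xi|\leq\aleph_1$. Let $\Theta$ be large, and let $Y\prec H(\Theta)$ be countable and contain the iteration. For finite $e\subseteq\alpha$ with maximum $\xi$, write $Y_e=Y(e)[G_\xi]$, and suppose that $\BB_\xi$ forces $\BB_{\xi+1}/G_\xi$ to be semiproper for $Y_e$. Then $\BB_\alpha$ is semiproper for $Y$.
\end{lemma}

\begin{proof}
We show by induction on $\eta\leq\alpha$ that $\BB_\eta/G_\xi$ is semiproper for $Y_e$ whenever $\xi=\max e<\eta$ and $\eta\in Y_e$. The case $e=\{0\}$ and $\eta=\alpha$ is the lemma.

If $\zeta\in Y_e\cap(\xi,\eta)$, then $Y_e[G_\zeta]=Y_{e\cup\{\zeta\}}$. By the induction hypothesis and the usual argument for two-step iterations, we may therefore replace $e$ by $e\cup\{\zeta\}$. This settles the successor case. Let $\eta$ be a limit. We work in $V[G_\xi]$ and write $\BB_\zeta$ for the quotients. If $\omega_1<\cf(\eta)\leq|\BB_\zeta|$ for some $\zeta<\eta$, we can pass to a stage in $Y_e$ at which $\cf(\eta)\leq\omega_1$. So we may assume that $\cf(\eta)=\omega$, or $\cf(\eta)=\omega_1$, or $\cf(\eta)>\omega_1+|\BB_\zeta|$ for all $\zeta<\eta$. In the first case $\BB_\eta$ is the inverse limit, and in the other two it is the direct limit.

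Let $\xi=\eta_0<\eta_1<\cdots$ be elements of $Y_e$ cofinal in $\eta^*=\sup(Y_e\cap\eta)$. Let $\tau_0,\tau_1,\dots$ list the names in $Y_e$ for countable ordinals, and let $p\in Y_e$ be a thread in $\BB_\eta$. We choose $q_n\in\BB_{\eta_n}$ and $\BB_{\eta_n}$-names $\dot p_n$, starting with $q_0=1$ and $\dot p_0=p$, such that $q_{n+1}$ projects to $q_n$ and $q_n$ forces the following.
\begin{itemize}
\item $Y_e[G_{\eta_n}]\cap\omega_1=Y_e\cap\omega_1$.
\item $\dot p_n\in Y_e[G_{\eta_n}]$ is a thread in $\BB_\eta$ whose projection to $\BB_{\eta_n}$ lies in $G_{\eta_n}$.
\item If $n>0$, then $\dot p_n\leq\dot p_{n-1}$ and $\dot p_n$ decides $\tau_{n-1}$.
\end{itemize}
The condition $q_{n+1}$ is obtained by applying the induction hypothesis in $V[G_{\eta_n}]$ to the projection of $\dot p_n$ to $\BB_{\eta_{n+1}}$. Then $\dot p_{n+1}$ exists by genericity and elementarity.

The $q_n$ form a thread $q\in\BB_{\eta^*}$. It forces that all projections of $\dot p_n$ to stages below $\eta^*$ lie in the generic filter. If $\cf(\eta)=\omega$, then $\eta^*=\eta$, and a thread is the infimum of its projections. In the other cases $q_n$ forces $\sup(Y_e[G_{\eta_n}]\cap\eta)=\eta^*$, so $\dot p_n$ belongs to a stage below $\eta^*$. Thus $q$ forces every $\dot p_n$ into the generic filter. Hence $q\leq p$, and $q$ forces every $\tau_n$ into $Y_e$.
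\end{proof}

\begin{theorem}\label{iteration}
In a lottery iteration of length $\alpha$, the model $W_\alpha$ is an ssp extension of $W_\beta$ for every $\beta\leq\alpha$. If $\alpha$ is inaccessible and all $\lambda_\xi$ are below $\alpha$, then every subset of $\omega_1$ in $W_\alpha$ lies in some $W_\xi$ with $\xi<\alpha$.
\end{theorem}

\begin{proof}
We prove the first claim by induction on $\alpha$. The successor case is clear, so let $\alpha$ be a limit. Suppose that $(m,\dot b)\in\PP_\alpha$ forces that $\dot S$ is a stationary set of $W_\beta$ and that $\dot f:\check\omega_1\to\check\omega_1$ has no nonzero closure point in $\dot S$. By the induction hypothesis we may increase $\beta$ so that the stem of $m$ lies below $\beta$. In $V[\vi\res\beta]$, a pure extension of $m\res[\beta,\alpha)$ decides the projection of $\dot b$ to $\BB_\beta$. Choose $G_\beta$ containing this projection and pass to $W_\beta$. So we may assume that $\beta=0$, that $m$ is pure, and that $\dot S=\check S$.

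Take a countable $X\prec H(\Theta)$ containing all of these objects, with $X\cap\omega_1\in S$. For finite $e\subseteq\alpha$ with maximum $\xi$, let $Z_e=X(e)[\vi\res\xi][G_\xi]$. This is a countable elementary submodel of $H(\Theta)^{W_\xi}$, and it contains $U_\xi$ and the $\xi$-th family. As $|\xi|$ and $|\PP_\xi|$ are less than $\lambda_\xi$, there is $A_\xi\in U_\xi$ such that for all $e$ with maximum $\xi$:
\begin{enumerate}
\item[(i)] $A_\xi$ is included in every member of $U_\xi\cap X(e)$;
\item[(ii)] $\PP_\xi$ forces that $Q_{\xi,i}$ is semiproper for $Z_e(i)$ for all $i\in A_\xi$.
\end{enumerate}
Let $\vi$ be generic below $(\emptyset,\vec A)$, and let $Y=X[\vi]$. By (i), if $\max e\leq\zeta$, then every pure condition of $\MM_{[\zeta,\alpha)}$ in $X(e)$ belongs to the generic filter. In particular $m$ does, and $Y\cap\omega_1=X\cap\omega_1$ by Lemma \ref{prikry}(a).

We check that Lemma \ref{rcs} applies to $Y$ in $V[\vi]$. The algebras $\BB_\xi$ with $\xi<\alpha$ preserve $\omega_1$, by the induction hypothesis and Lemma \ref{prikry}(b). Fix $e$ with maximum $\xi$, and fix $G_\xi$. Then $Y_e=Z_e[\vi\res[\xi,\alpha)]$. Let $H\in Z_e$ be a rank initial segment of $W_\xi$, of size less than $\lambda_{\xi+1}$, which contains the completions of the $Q_{\xi,i}$ and their nice names for countable ordinals. By (ii) it suffices to show that
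\[ Y_e\cap H=Z_e(i_\xi)\cap H. \]
The inclusion $\supseteq$ is clear. Let $\sigma\in Z_e$ be an $\MM_{[\xi,\alpha)}$-name for an element of $H$. Apply Lemma \ref{prikry}(a) in $W_\xi$, once for each possible value of $i_\xi$, and intersect. This gives $F:I_\xi\to H$ and a pure $m'\in\MM_{[\xi+1,\alpha)}$ forcing $\sigma=F(i_\xi)$. We can take $F$ and $m'$ in $Z_e$. After intersecting the possible values of a $\PP_\xi$-name for $m'$, we may assume that $m'\in X(e)$. So $m'$ lies in the generic filter, and the value of $\sigma$ is $F(i_\xi)\in Z_e(i_\xi)$.

By Lemma \ref{rcs}, some extension of $\dot b^{\vi}$ forces $X\cap\omega_1$ to be closed under $\dot f$. This is a contradiction.

For the second claim, $\alpha$ is inaccessible in $V[\vi]$. There the iteration takes direct limits at $\alpha$ and at all stages of cofinality $\omega_1$, so $\BB_\alpha$ is $\alpha$-c.c. Hence every subset of $\omega_1$ in $W_\alpha$ has a $\BB_\xi$-name of size less than $\lambda_\xi$ for some $\xi<\alpha$. By Lemma \ref{prikry}(b), this name lies in $V[\vi\res\xi]$.
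\end{proof}

\subsubsection{Reflection at a strong cardinal}

The next lemma supplies $U$-semiproper families.

\begin{lemma}\label{reflect}
Let $j:V\to M$ have critical point $\lambda$, with $V_\theta\subseteq M$ and $\lambda<\theta=\beth_\theta<j(\lambda)$. Let $W=V[g]$ be an extension by a forcing in $V_\lambda$. Let $\dot Q\in V_\theta$ be a name such that $Q=\dot Q^g$ has the form $\Col(\omega_1,2^\lambda)*\dot R$, with $\dot R$ forced to be ssp. Put
\[ U=\{A\subseteq V_\lambda:\dot Q\in j(A)\}. \]
Then in $W$, every family $\langle Q_i:i\in V_\lambda\rangle$ with $Q_i=i^g$ for almost all $i$ is $U$-semiproper.
\end{lemma}

\begin{proof}
Work in $W$ and extend $j$ to $j:W\to M[g]$. Let $\mathcal F$ be the set of functions from $V_\lambda^V$ to $V_\lambda^W$. It has size $2^\lambda$. For $f\in\mathcal F$ let $f^*=j(f)(\dot Q)$, and for countable $Z\subseteq\mathcal F$ let $Z^*=\{f^*:f\in Z\}$. Since $j(Z)=j[Z]$, the forcing $Q_i$ is semiproper for $Z(i)$ for almost all $i$ if and only if $Q$ is semiproper for $Z^*$. The latter statement is absolute between $M[g]$ and $W$. We claim that it holds for club many $Z$.

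Otherwise, by pressing down, there are $q\in Q$ and a stationary $\mathcal B\subseteq[\mathcal F]^\omega$ such that for all $Z\in\mathcal B$, no extension of $q$ forces all the names in $Z^*$ for countable ordinals into $Z^*$. Let $h\subseteq Q$ be generic with $q\in h$. The collapse keeps $\mathcal B$ stationary and gives $\mathcal F$ size $\aleph_1$. Since $\dot R$ is ssp, $\mathcal B$ is still stationary in $W[h]$. Whenever $f^*$ is a name for a countable ordinal, let $\pi(f)\in\mathcal F$ be the constant function with value $(f^*)^h$. Some $Z\in\mathcal B$ is closed under $\pi$. Then every name in $Z^*$ for a countable ordinal has its value in $Z^*$, and some extension of $q$ forces this. The claim follows.

A countable $Z\prec H(\Theta)$ containing $U$ and the family contains such a club, so $Z\cap\mathcal F$ belongs to it. For almost all $i$ we have $Q_i\in V_\lambda^W$, and then the semiproperness of $Q_i$ for $Z(i)$ depends only on $Z(i)\cap V_\lambda^W=(Z\cap\mathcal F)(i)$.
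\end{proof}

\subsection{Coding with cofinalities}

\subsubsection{Blocks in iteration trees}

Premice are those of \cite{MS,St}, and iteration trees are normal and $0$-maximal. We write $o(M)$ for the ordinal height of $M$. The initial segment of height $\alpha$ is $M|\alpha$, and $M\|\alpha$ is its passive version. We use the following standard facts \cite{MS,SZ}.
\begin{enumerate}
\item[(F1)] If $M$ is $(k+1)$-sound, then its $k$-th reduct, an amenable structure with universe $M\|\rho_k(M)$, is the $\Sigma_1$-hull of $\rho_{k+1}(M)$ and a finite parameter.
\item[(F2)] Let $M$ be $k$-sound and let $j:M\to M'=\Ult_k(M,E)$. Then $j$ restricts to a cofinal $\Sigma_0$-embedding from $H=M\|\rho_k(M)$ to $H'=M'\|\rho_k(M')$. Every element of $H'$ has the form $j(g)(b)$, with $g\in H$ and $b\in[\nu(E)]^{<\omega}$.
\end{enumerate}
Here $\rho_0(M)=o(M)$, except that for $M$ of type 3 it is the largest cardinal of $M$.

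\begin{definition}
A \emph{block} is a premouse $R$ which has a largest limit cardinal $\gamma^R>\omega$ and no largest cardinal. In particular $R$ is passive. Let $\gamma^R_0<\gamma^R_1<\cdots$ be the cardinals of $R$ above $\gamma^R$. The \emph{cofinality sequence} of $R$ is $\langle\cf(\gamma_n^R):n<\omega\rangle$, computed in the ambient universe. We call $R$ \emph{flat} if this sequence is eventually constant.

Two blocks are \emph{similar}, written $R\sim R'$, if they have the same cofinality sequence, $R|\gamma_0^R$ and $R'|\gamma_0^{R'}$ are elementarily equivalent, and $R|\omega_1^R=R'|\omega_1^{R'}$.
\end{definition}

We have the following test for flatness. Suppose that $\langle F_t:t\in L\rangle$ is an increasing chain of sets whose union includes $o(R)$, and that for some $n_0$, the set $F_t\cap\gamma_n^R$ is bounded in $\gamma_n^R$ for all $t$ and all $n\geq n_0$. Then $t\mapsto\sup(F_t\cap\gamma^R_n)$ is monotone and cofinal in $\gamma^R_n$. So $\cf(\gamma_n^R)=\cf(L)$ for $n\geq n_0$, and $R$ is flat.

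\begin{lemma}\label{sound}
Let $M$ be $k$-sound, and let $R\trianglelefteq M$ be a block which is not flat. Then $o(R)\leq\rho_k(M)$, and the cardinals of $R$ are cardinals of $M$.
\end{lemma}

\begin{proof}
Suppose not. Let $B$ be the first proper initial segment of $M$ which extends $R$ and projects below $o(R)$, or let $B=M$ if there is none. The cardinals of $R$ are cardinals of $B$, and there is $l$ such that $B$ is $(l+1)$-sound and $\rho_{l+1}(B)<o(R)\leq\rho_l(B)$. Let $(H,A)$ be the $l$-th reduct of $B$. For $t<\rho_l(B)$, let $F_t$ be the set of those values of its $\Sigma_1$ Skolem function, at arguments from $\rho_{l+1}(B)$ and the parameter of (F1), which have a witness in the $t$-th level of $(H,A)$. These sets form a chain with union $H$. Each lies in $H$ and has size at most $\rho_{l+1}(B)$ there. The $\gamma_n^R$ are regular in $H$, so $R$ is flat by the test.
\end{proof}

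The next lemma is the core of the proof.

\begin{lemma}\label{transfer}
Let $\TT$ be an iteration tree on $M$, with models $M_\zeta$.
\begin{enumerate}
\item[(a)] Suppose that $[0,\zeta]_\TT$ does not drop, and that $\bar R\trianglelefteq M$ is a block whose cardinals are cardinals of $M$. Then some block $R\trianglelefteq M_\zeta$ is similar to $\bar R$. If $\bar R=M$, then we can take $R=M_\zeta$.
\item[(b)] Every block $R\trianglelefteq M_\zeta$ which is not flat is similar to a block $\bar R\trianglelefteq M$ whose cardinals are cardinals of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider an ultrapower map of degree $k$, or a composition of such maps along a branch without drops in model or degree. Let $j:H\to H'$ be its restriction to the $k$-th projecta, as in (F2). Then $j$ is cofinal and $\Sigma_1$-elementary, and it is the identity on $H|\omega_1^H$. It is continuous at the successor cardinals of $H$. For a single ultrapower this follows from (F2), because such a cardinal is regular in $H$ and is not the critical point, and the property passes to direct limits. Consequently:
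\begin{enumerate}
\item[$(\dagger)$] An uncountable limit cardinal $\bar\gamma$ of $H$ has infinitely many cardinals above it in $H$ if and only if $j(\bar\gamma)$ does in $H'$. In that case the blocks $H|\bar\gamma^{+\omega}$ and $H'|j(\bar\gamma)^{+\omega}$ are similar.
\end{enumerate}
This gives (a).

We prove (b) by induction on $\zeta$. Let $k$ be the degree of $M_\zeta$, let $H'=M_\zeta\|\rho_k(M_\zeta)$, and let $\gamma=\gamma^R$. By Lemma \ref{sound}, $R\trianglelefteq H'$ and the cardinals of $R$ are cardinals of $M_\zeta$. This settles the case $\zeta=0$. If $\zeta$ is a limit, then $\gamma$ has a preimage in a model on $[0,\zeta)_\TT$ beyond the last drop. We apply $(\dagger)$ and the induction hypothesis.

Let $\zeta=\beta+1$, and let $j:M^*\to M_\zeta=\Ult_k(M^*,E)$, where $E$ comes from $M_\beta$ and $M^*$ is an initial segment of an earlier model. Let $H=M^*\|\rho_k(M^*)$, and let $\mu$ be the critical point. If $o(R)<\lh(E)$, then $R\trianglelefteq M_\beta$ and the induction hypothesis applies. If $\gamma\in\ran(j)$, then it applies after $(\dagger)$. So assume that $\lh(E)\leq o(R)$ and $\gamma\notin\ran(j)$. We show that $R$ is flat, which is a contradiction.

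For every ordinal in $[\gamma,o(R))$, the largest limit cardinal less than or equal to it is $\gamma$. Hence $\ran(j)$ misses this interval. Let $\sigma\in H$ be least with $j(\sigma)\geq\gamma$. Then $j[\sigma]\subseteq\gamma$ and $j(\sigma)\geq o(R)$. It follows that $\sigma$ is a cardinal of $H$ and that $\sigma\geq\mu$.

Let $L$ be the set of functions $g\in H$ from some $[\mu]^n$ to $\sigma$, in the order of constructibility of $H$. For $t\in L$ put
\[ F_t=\{j(g)(b): g\leq_L t\text{ and } b\in[\nu(E)]^{<\omega}\cap\dom j(g)\}. \]
By (F2), the union of this chain includes $o(R)$. By acceptability, the functions $g\leq_L t$ can be listed in a sequence $\vec g\in H$ of length $\sigma$. Since $j[\sigma]\subseteq\gamma$, the set $F_t$ is included in the set of all values $j(\vec g)_\alpha(b)$ with $\alpha<\gamma$ and $b\in[\nu(E)]^{<\omega}$. The latter set lies in $H'$ and has size at most $\max(\gamma,\nu(E))$ there. Now $\nu(E)<\lh(E)\leq o(R)$, so $\nu(E)<\gamma^R_{n_0}$ for some $n_0$. Thus $F_t\cap\gamma_n^R$ is bounded in $\gamma_n^R$ for all $t$ and all $n\geq n_0$, and $R$ is flat.
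\end{proof}

\subsubsection{The $\Sigma_1$-formula}

Call a premouse \emph{small} if it is $1$-small, has no Woodin cardinal, and its inaccessible cardinals are bounded in its height. For a tree $\TT$ of limit length, $\cM(\TT)$ is the common part model and $\delta(\TT)$ is its height. Woodinness is to be witnessed by extenders on the sequence. In $L[\cM(\TT)]$ it is understood to fail for $\delta(\TT)$ if there is a bounded subset of $\delta(\TT)$ outside $\cM(\TT)$. We need the branch uniqueness theorem of Martin and Steel in the following form; see \cite[\S 6]{MS} and \cite[\S 6]{St}.

\begin{fact}\label{unique}
Let $\TT$ be a tree of limit length on a small premouse.
\begin{enumerate}
\item[(a)] $\TT$ has at most one cofinal wellfounded branch.
\item[(b)] Suppose that $\delta(\TT)$ is not Woodin in $L[\cM(\TT)]$, and let $\alpha$ be sufficiently large. Then in any generic extension, at most one cofinal branch has $\alpha$ in the wellfounded part of its model.
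\end{enumerate}
\end{fact}

The following is a version of Steel's $\Pi^1_2$-iterability \cite{St95}. A small premouse $N$ is \emph{weakly iterable} if every tree $\TT$ on $N$ has two properties. First, every ultrapower by which $\TT$ may be extended is wellfounded. Second, if $\TT$ has limit length and $\alpha$ is an ordinal, then after $N$, $\TT$ and $\alpha$ are collapsed to be countable, there is a cofinal branch with finitely many drops whose model is wellfounded or has $\alpha$ in its wellfounded part.

The existence of such a branch is a $\Sigma^1_1$ statement about codes. So a counterexample can be verified in any transitive model of $\ZFC^-$ containing it, and weak iterability is a $\Pi_1$ property. By Fact \ref{unique}(a), iterable small premice are weakly iterable.

\begin{lemma}\label{it}
There is a $\Sigma_1(\omega_1)$-formula $\mathrm{It}(N)$ such that $\ZFC$ proves the following for small $N$ of size at most $\aleph_1$. If $N$ is iterable then $\mathrm{It}(N)$ holds, and if $\mathrm{It}(N)$ holds then $N$ is weakly iterable.
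\end{lemma}

\begin{proof}
Let $\mathrm{It}(N)$ say that there are a continuous chain $\langle X_\alpha:\alpha<\omega_1\rangle$ of countable elementary substructures with union $N$, and reals $x_\alpha$ coding their transitive collapses $N_\alpha$, such that $L_{\omega_1}[x_\alpha]\models$ ``$N_\alpha$ is weakly iterable''. By L\'evy--Shoenfield absoluteness, the last clause holds exactly when $N_\alpha$ is weakly iterable.

If $N$ is iterable, then so is each $N_\alpha$. Suppose that $N$ is not weakly iterable. Collapse a countable elementary submodel of a large $H(\Theta)$ which contains a given chain and a counterexample. This yields a counterexample for some $N_\alpha$.
\end{proof}

From now on $K$ is as in Theorem \ref{general}. For an uncountable limit cardinal $\gamma$ of $K$, let $K_\gamma$ be the block $K|(\gamma^{+\omega})^K$.

\begin{lemma}\label{compare}
In any set generic extension $W$ of $K$, every weakly iterable small block $N$ which is not flat is similar to some $K_\gamma$.
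\end{lemma}

\begin{proof}
Let $\eta$ be a limit cardinal above $|N|$ and above the size of the forcing, and let $\theta=\eta^{+\omega+1}$. We compare $K|\theta$ with $N$, building trees $\TT$ and $\UU$ respectively. We must check that $\UU$ can be continued at limit lengths.

At such a stage, $\cM(\UU)$ is an initial segment of the current model $P$ of $\TT$. If the branch to $P$ drops, then $P$ projects below $\delta(\UU)$. Otherwise $P$ is small. Since $\delta(\UU)$ is a limit of inaccessibles of $\cM(\UU)$, it is then below $o(P)$, and it is not Woodin in $P$. In either case there is a first initial segment of $P$ over which a counterexample to the Woodinness of $\delta(\UU)$ is definable. By $1$-smallness it is a level of $L[\cM(\UU)]$. So Fact \ref{unique}(b) applies.

Take a large $\alpha>(|N|+|\UU|)^+$, and let $b$ be a branch given by weak iterability for $\alpha$ in a collapse extension. By Fact \ref{unique}, there is at most one wellfounded cofinal branch, and at most one whose model has $\alpha$ in its wellfounded part. So $b\in W$, by the homogeneity of the collapse. The model of $b$ is then too small to contain $\alpha$, so it is wellfounded.

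Thus the comparison terminates. On one side the main branch does not drop, and the last model is an initial segment of the last model of the other side. Suppose that this is the side of $K|\theta$. The block $K_\eta$ has the cofinality sequence $\langle\eta^{+n+1}:n<\omega\rangle$, so it is not flat. By Lemma \ref{transfer}(a) for $\TT$ and Lemma \ref{transfer}(b) for $\UU$, it is similar to an initial segment of $N$. This is impossible, as $|N|<\eta$. So it is the side of $N$. Now Lemma \ref{transfer}(a) for $\UU$ and Lemma \ref{transfer}(b) for $\TT$ give the conclusion.
\end{proof}

In $K$, let $\kappa$ be the least inaccessible limit of strong cardinals. Let $\Gamma$ be the class of inaccessible $\gamma$ such that no inaccessible $\gamma'\leq\gamma$ is a limit of ${<}\gamma$-strong cardinals. Clearly $\Gamma\subseteq\kappa$. If $\lambda<\kappa$ is strong, then every ${<}\lambda$-strong cardinal below $\lambda$ is strong, so $\lambda\in\Gamma$ by the minimality of $\kappa$. Hence
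\[ \Gamma\text{ is an unbounded subset of }\kappa. \]
The statement $\gamma\in\Gamma$ is expressed over $K|\gamma^+$ by a sentence of set theory about its largest cardinal. Call a block $R$ \emph{marked} if $R|\gamma_0^R$ satisfies this sentence.

For a block $R$ and $\alpha<\omega_1^R$, let $a_\alpha^R$ be the set of codes of the finite initial segments of the $\alpha$-th real of $R$. We use a fixed recursive coding by even numbers. These sets are almost disjoint. Let
\[ r^R=\{n<\omega:\cf(\gamma_n^R)=\omega\}. \]
We say that $R$ \emph{codes} $S$ if $r^R$ is infinite and coinfinite and
\[ S=\{\alpha<\omega_1^R: a_\alpha^R\cap r^R\text{ is infinite}\}. \]
A block which codes a set is not flat. Similar blocks code the same set, and if one is marked then so is the other.

\begin{definition}
$\Phi(S)$ is the statement that there is a small marked block $N$ of size at most $\aleph_1$ such that $\mathrm{It}(N)$ holds and $N$ codes $S$.
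\end{definition}

The cofinalities in $N$ are witnessed by increasing cofinal maps with domain $\omega$ or $\omega_1$. So $\Phi$ is a $\Sigma_1(\omega_1)$-formula. Lemmas \ref{it} and \ref{compare} now give its meaning in every extension.

\begin{lemma}\label{meaning}
The following holds in every set generic extension of $K$. If $\Phi(S)$, then $K_\gamma$ codes $S$ for some $\gamma\in\Gamma$. Conversely, if $\gamma\in\Gamma$ and $K_\gamma$ has size at most $\aleph_1$ and codes $S$, then $\Phi(S)$.\qed
\end{lemma}

\subsubsection{Writing a code}

The following lemma is essentially known; compare \cite[\S 6]{KMV}. We include the proof, which is the usual game argument.

\begin{lemma}[$\ZFC$]\label{namba}
Let $\langle\nu_k:k<\omega\rangle$ be a sequence of regular cardinals above $\omega_1$ in which every term occurs infinitely often. There is an ssp forcing which gives cofinality $\omega$ to each $\nu_k$ and to no other uncountable regular cardinal.
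\end{lemma}

\begin{proof}
Conditions are trees $T\subseteq\bigcup_k\prod_{l<k}\nu_l$ with a stem, such that every node of length $k$ which extends the stem has $\nu_k$ immediate successors. They are ordered by inclusion. The generic branch gives each $\nu_k$ cofinality $\omega$. Fix an uncountable regular $\zeta$ different from all $\nu_k$.

First, let $\tau$ be a name for an ordinal below $\zeta$. We show that every $T$ has an extension with the same stem which bounds $\tau$ below $\zeta$. Call a node $t$ above the stem good if this holds for the part of $T$ through $t$. If $t$ has length $k$ and has $\nu_k$ good immediate successors, then $t$ is good. Indeed, if $\nu_k<\zeta$ we take the supremum of the bounds, and if $\nu_k>\zeta$ then $\nu_k$ of the bounds are equal. So if the stem is bad, there is a subtree with the same stem which is a condition and has only bad nodes above the stem. No extension of it decides $\tau$, which is absurd.

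Now fix $T$ and names $\tau_\beta$, for $\beta<\zeta$, for ordinals below $\zeta$. We claim that for club many $\delta<\zeta$ and every countable $c\subseteq\delta$, some extension of $T$ forces $\tau_\beta<\delta$ for all $\beta\in c$. With $c=\omega$, this shows that $\zeta$ does not get cofinality $\omega$. With $\zeta=\omega_1$ and $c=\delta$, it shows that the forcing is ssp.

For $\delta<\zeta$ consider the following game. Round $m$ begins with a condition $T_m$, where $T_0=T$. Let its stem have length $k$. Player I plays $\beta_m<\delta$ and $\varepsilon_m<\nu_k$. Using a fixed wellorder, let $T'_m\leq T_m$ have the same stem and force $\tau_{\beta_m}<\eta_m$, where $\eta_m<\zeta$. Player II picks an immediate successor of the stem in $T'_m$ with last entry above $\varepsilon_m$, and $T_{m+1}$ is the part of $T'_m$ through this node. Player II wins if all $\eta_m$ are below $\delta$. This is a closed game, so it is determined.

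Suppose that II has a winning strategy. Let I enumerate $c$ and vary the $\varepsilon_m$, keeping one position for each response of II. The responses form a condition below $T$ which is as claimed.

Suppose then that I has a winning strategy $\sigma_\delta$ for stationarily many $\delta$. We regard these strategies as functions of the moves of II. Take $N\prec H(\Theta)$ containing the sequence of strategies and the other objects, such that $\delta=N\cap\zeta$ is one of these ordinals. Player II can answer $\sigma_\delta$ with moves in $N$. Indeed, $\beta_m\in N$, so $T'_m\in N$. If $\nu_k<\zeta$, then $\nu_k\subseteq N$. If $\nu_k>\zeta$, then the supremum over all $\delta'$ of the ordinals $\varepsilon_m$ proposed by $\sigma_{\delta'}$ lies in $N\cap\nu_k$. All $\eta_m$ then lie in $N\cap\zeta=\delta$, so $\sigma_\delta$ is not winning.
\end{proof}

\subsection{A model of $\BMMpp$ in which $\NS$ is $\Delta_1(\omega_1)$-definable}

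Call an extension of $K$ with the same $\omega_1$ \emph{correct} if in it every set coded by some $K_\gamma$ with $\gamma\in\Gamma$ is stationary. The model $K$ is correct, since there no $K_\gamma$ codes anything. A $\sigma$-closed forcing preserves correctness, because it is ssp and changes no $r^{K_\gamma}$. Once $K_\gamma$ has size $\aleph_1$, no forcing which preserves $\omega_1$ changes $r^{K_\gamma}$.

A \emph{task} is a pair $(\varphi,A)$, where $A\subseteq\omega_1$ and $\varphi$ is a $\Sigma_1(\omega_1)$-formula in the language with a predicate for $\NS$. A forcing \emph{solves} the task if it is ssp and forces that the extension is correct and that $(H(\omega_2),\in,\NS)\models\varphi(A)$. Once $\varphi(A)$ holds, it holds in all ssp extensions.

\subsubsection{The iteration}

We define a lottery iteration of length $\kappa$ in $K$. Fix a function on $\kappa$ which takes every element of $V_\kappa$ as a value cofinally often. At stage $\xi$ we consider the task named by its value at $\xi$, if this value is a $\PP_\beta$-name for a task with $\beta\leq\xi$. Otherwise we consider a trivially true task.

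Let $\mu_\xi<\kappa$ be a cardinal above $|\PP_\xi|$, the forced size of $\BB_\xi$, and all earlier $\lambda_\zeta$. Let $\lambda_\xi\in(\mu_\xi,\kappa)$ be a strong cardinal such that the earlier data lie in $V_{\lambda_\xi}$. In $W_\xi$ let $\CC=\Col(\omega_1,2^{\lambda_\xi})$. Call the stage \emph{positive} if $\CC$ forces that some forcing solves the task, and \emph{negative} otherwise. In the negative case $\CC$ forces, by homogeneity, that no forcing solves it.

Let $\dot Q$ be a $\PP_\xi$-name for $\CC*\dot R$, where $\dot R$ solves the task if the stage is positive and is trivial otherwise. Choose $\theta=\beth_\theta>\kappa$ with $\dot Q\in V_\theta$. Choose $j:V\to M$ with critical point $\lambda_\xi$, $V_\theta\subseteq M$ and $j(\lambda_\xi)>\theta$. Let $I_\xi=V_{\lambda_\xi}$, and let $U_\xi$ be derived from $j$ and $\dot Q$ as in Lemma \ref{reflect}. We define the $\xi$-th family in $W_\xi=V[g]$.
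\begin{itemize}
\item If the stage is negative, let $Q_{\xi,i}=\CC$ for all $i$. This family is $U_\xi$-semiproper, since $\CC$ is proper.
\item Suppose that the stage is positive. Then $\dot Q^g$ solves the task and collapses $\mu_\xi$ to $\omega_1$. The same is true in $M[g]$, with correctness defined from $j(\Gamma)$. Indeed, $V_\theta\subseteq M$ gives $j(\Gamma)\cap\theta=\Gamma$ and agreement about everything that concerns these blocks and $H(\omega_2)$. The blocks of $M$ above $\theta$ keep their regular cardinals, so they code nothing. Hence for almost all $i$, the forcing $i^g$ solves the task in $W_\xi$ and collapses $\mu_\xi$. For these $i$ let $Q_{\xi,i}=i^g$. For the remaining $i$ let $Q_{\xi,i}$ be one fixed such forcing. By Lemma \ref{reflect} the family is $U_\xi$-semiproper.
\end{itemize}
All these data lie in $V_\kappa$, so the construction continues for $\kappa$ stages. By Theorem \ref{iteration}, $W_\alpha$ is an ssp extension of $W_\beta$ whenever $\beta\leq\alpha\leq\kappa$. Moreover, every task of $W_\kappa$ is considered at some stage. If that stage is positive, then $\varphi(A)$ holds in $W_{\xi+1}$ and hence in $W_\kappa$.

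\begin{lemma}\label{correct}
Every $W_\alpha$ with $\alpha\leq\kappa$ is correct. So is every ssp extension of $W_\kappa$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$. The successor case holds by construction. Let $\alpha$ be a limit, let $\lambda=\sup_{\xi<\alpha}\lambda_\xi$, and let $\gamma\in\Gamma$.

If $\gamma<\lambda$, then $K_\gamma$ has size $\aleph_1$ in some $W_\xi$ with $\xi<\alpha$. A set which it codes in $W_\alpha$ is already coded in $W_\xi$. So this set is stationary in $W_\xi$, and it remains stationary.

Suppose that $\gamma\geq\lambda$. Since $K$ satisfies $\mathsf{GCH}$, the forcing $\PP_\alpha$ has a dense subset of size less than $\lambda^{+\omega}$. So all but finitely many $\gamma^{+n}$ remain regular, and $K_\gamma$ codes nothing.

For $\alpha=\kappa$ only the first case occurs, because $\Gamma\subseteq\kappa$. The argument for that case also applies to any ssp extension of $W_\kappa$.
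\end{proof}

\begin{lemma}\label{bmm}
$W_\kappa\models\BMMpp$.
\end{lemma}

\begin{proof}
Every parameter in $H(\omega_2)$ is coded by a subset of $\omega_1$, so it suffices to treat tasks. Let $(\varphi,A)$ be a task such that $\varphi(A)$ holds in an ssp extension $W_\kappa[h]$, and let $\xi$ be a stage at which it is considered. The model $W_\kappa[h]$ is a set generic ssp extension of $W_{\xi+1}$, and it is correct by Lemma \ref{correct}. So some forcing in $W_{\xi+1}$ solves the task. If the stage were negative, then $W_{\xi+1}$ would be a $\CC$-generic extension of $W_\xi$, in which no forcing solves it. Hence the stage is positive, and $\varphi(A)$ holds in $W_\kappa$.
\end{proof}

\begin{lemma}\label{define}
In $W_\kappa$, a set $S\subseteq\omega_1$ is stationary if and only if $\Phi(S)$.
\end{lemma}

\begin{proof}
If $\Phi(S)$, then $S$ is stationary by Lemmas \ref{meaning} and \ref{correct}. Conversely, let $S$ be stationary, and let $\xi$ be a stage at which the task $(\Phi,S)$ is considered. It suffices to show that the stage is positive.

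Let $W'$ be a $\CC$-generic extension of $W_\xi$. It is correct, and $S$ is stationary in it. Choose $\gamma\in\Gamma$ above the size of the forcing which leads from $K$ to $W'$. We force over $W'$ in three steps. First, c.c.c.\ almost disjoint coding adds a set $r$ of even numbers such that
\[ S=\{\alpha<\omega_1: a_\alpha^{K_\gamma}\cap r\text{ is infinite}\}. \]
This $r$ is infinite and coinfinite. Second, we apply Lemma \ref{namba} to the cardinals $\gamma^{+n+1}$ with $n\in r$. Third, we collapse $K_\gamma$ to size $\aleph_1$ by a $\sigma$-closed forcing.

The resulting extension is ssp. In it $K_\gamma$ codes $S$, so $\Phi(S)$ holds by Lemma \ref{meaning}. For $\gamma'\in\Gamma$ different from $\gamma$, the set $r^{K_{\gamma'}}$ has not changed. So the extension is correct, and the forcing solves the task.
\end{proof}

Lemmas \ref{bmm} and \ref{define} prove Theorem \ref{general}.

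\begin{proof}[Proof of Theorem \ref{main}]
We check that $K=M_1|\delta$ satisfies the hypotheses of Theorem \ref{general}. It is a $1$-small model of $\ZFC$ with no Woodin cardinal. Since $\delta$ is Woodin in $M_1$, it has an inaccessible limit of strong cardinals.

For iterability it suffices to consider $K|\theta$, where $\theta$ is a successor cardinal of $K$. This premouse is small, and it is countable and iterable in $V$. Let $g\in V$ be generic over $M_1$ for a forcing in $K$, and let $\TT\in K[g]$ be a tree on $K|\theta$. By Fact \ref{unique}(a), $\TT$ follows the iteration strategy. If it has limit length, then it has exactly one cofinal wellfounded branch in $V$. By Shoenfield absoluteness this branch lies in every extension of $M_1[g]$ inside $V$ in which $\TT$ and $\theta$ are countable. By the homogeneity of the collapse it lies in $M_1[g]$, and so in $K[g]$.

Theorem \ref{general} now gives a forcing $\PP\in K$, and $V_\delta^{M_1[G]}=K[G]$ for every $\PP$-generic $G$.
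\end{proof}

\subsection{Open questions}

By \cite{LSS}, a lightface definition is impossible once $M_1^\#(A)$ exists for all $A\subseteq\omega_1$. Our method does not decide the boldface problem at that level, since weak iterability no longer suffices for comparison there.

\begin{question}
Assume $\BMM$ and that $M_1^\#(x)$ exists for every set $x$. Can $\NS$ be $\Delta_1$-definable from a subset of $\omega_1$?
\end{question}

One may also keep the Woodin cardinal and weaken the forcing axiom. The model of \cite{HLSW2} shows that $\mathsf{PFA}$ is not enough.

\begin{question}
Does the Bounded Semiproper Forcing Axiom, together with a Woodin cardinal, imply that $\NS$ is not $\Delta_1$-definable from any subset of $\omega_1$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ad} D. Adolf, \emph{Lower consistency bounds for mutual stationarity with divergent cofinalities and limited covering}, arXiv:1908.01332.

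\bibitem{ACW} D. Adolf, S. Cox and P. Welch, \emph{Lower consistency bounds for mutual stationarity with divergent uncountable cofinalities}, arXiv:1607.04790.

\bibitem{FMS} M. Foreman, M. Magidor and S. Shelah, \emph{Martin's Maximum, saturated ideals, and non-regular ultrafilters. Part I}, Ann. of Math. 127 (1988), 1--47.

\bibitem{Fu} U. Fuchs, \emph{Donder's version of revised countable support}, arXiv:math/9207204.

\bibitem{HLSW} S. Hoffelner, P. Larson, R. Schindler and L. Wu, \emph{Forcing axioms and the definability of the nonstationary ideal on the first uncountable}, J. Symb. Log., published online 2023; arXiv:2208.05288. Theorem numbers refer to the arXiv version.

\bibitem{HLSW2} S. Hoffelner, P. Larson, R. Schindler and L. Wu, \emph{PFA and the definability of the nonstationary ideal}, arXiv:2310.13784.

\bibitem{KMV} J. Kennedy, M. Magidor and J. V\"a\"an\"anen, \emph{Inner models from extended logics: Part 1}, J. Math. Log. 21 (2021); arXiv:2007.10764.

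\bibitem{Lu} P. L\"ucke, \emph{The complexity of non-stationary ideals}, arXiv:2404.03315.

\bibitem{LSS} P. L\"ucke, R. Schindler and P. Schlicht, \emph{$\Sigma_1(\kappa)$-definable subsets of $\mathrm H(\kappa^+)$}, J. Symb. Log. 82 (2017), 1106--1131.

\bibitem{Ma} M. Magidor, \emph{How large is the first strongly compact cardinal? or a study on identity crises}, Ann. Math. Logic 10 (1976), 33--57.

\bibitem{MS} W. Mitchell and J. Steel, \emph{Fine Structure and Iteration Trees}, Lecture Notes in Logic 3, Springer, 1994.

\bibitem{SZ} R. Schindler and M. Zeman, \emph{Fine structure}, in: Handbook of Set Theory, Springer, 2010.

\bibitem{St95} J. Steel, \emph{Projectively well-ordered inner models}, Ann. Pure Appl. Logic 74 (1995), 77--104.

\bibitem{St} J. Steel, \emph{An outline of inner model theory}, in: Handbook of Set Theory, Springer, 2010.

\bibitem{Ta} A. D. Taylor, \emph{Regularity properties of ideals and ultrafilters}, Ann. Math. Logic 16 (1979), 33--55.

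\bibitem{Wo} W. H. Woodin, \emph{The Axiom of Determinacy, Forcing Axioms, and the Nonstationary Ideal}, de Gruyter, 1999.

\end{thebibliography}

\end{document}
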